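# A short proof of the theta parametrization of the box variety

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $B$ be the graded $\mathbb Q$-algebra with generators $Z_1,Z_2,Z_3,W_1,W_2,W_3,C$ of degree one and relations

$$W_2^2+W_3^2=Z_1^2,\quad W_1^2+W_3^2=Z_2^2,\quad W_1^2+W_2^2=Z_3^2,\quad W_1^2+W_2^2+W_3^2=C^2 .$$

These equations connect the edges and diagonals of a cuboid, and the surface $\mathcal B=\operatorname{proj}(B\otimes_{\mathbb Q}\mathbb C)$ is known as the box variety. The main theorem of Freitag and Salvati Manni ([FS], Theorem 2.4) identifies $B\otimes_{\mathbb Q}\mathbb C$, by explicit theta products, with the full ring of modular forms for a group $\Delta(4,8)\subset \mathrm{SL}(2,\mathbb Z)\times\mathrm{SL}(2,\mathbb Z)$. This note gives an elementary proof of that theorem.

The proof in [FS] starts from the structure of the ring of modular forms of level 8, for which it refers to a diploma thesis. It then needs generators of a ring of invariants, and it ends with a comparison of Krull dimensions, which requires $B\otimes_{\mathbb Q}\mathbb C$ to be a domain. Beauville [Be] showed geometrically that $\mathcal B$ is a quotient of the square of an explicit curve of genus 5; see also [ST], Sect. 4. To reach the theorem along his route, one must still identify the curve, its coordinates and its group action with their modular counterparts, and then pass from varieties to graded rings by projective normality.

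We show directly that both rings are free modules of rank 8 over the coordinate ring of a quadric, with corresponding bases. The $k/12$ formula gives the forms of level 4. The step to level 8 is then the observation that the polynomial $xy(x^4-y^4)$ has no multiple factor. The ring isomorphism needs neither the Riemann–Roch theorem nor the zeros of the theta functions, and it uses nothing about the dimension, irreducibility or normality of $B$.

Several ingredients are borrowed. The comparison of two eightfold coverings of the quadric is Beauville's idea, which we carry out for graded rings. The description of the forms of level 4 by theta functions is classical (compare [Ig], [Mu]), and we reprove it by the norm argument familiar from Sturm's bound [St]. The divisibility step imitates the usual computation of the integers of a quadratic field.

Sect. 1 lists the classical facts that we use, and Sect. 2 contains the proof. In Sect. 3 we also give a short proof of the estimate $d\le 176+16g$ of [FS], Theorem 3.1, for curves with bijective normalization map. We obtain it in the sharper form $d\le 44+4g$. This bound is known for curves that are smooth at the nodes of $\mathcal B$; see García-Fritz and Urzúa [GU], Theorem 1.2, who use symmetric differentials and report that Kani obtained it for smooth curves by other methods. We have not seen Kani's argument, which may be close to ours.

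## 1. Generalities about theta functions and modular forms

Let $\mathbb H$ be the upper half plane and $\Gamma[N]\subset\mathrm{SL}(2,\mathbb Z)$ the principal congruence subgroup of level $N$. We write $E$ for the unit matrix, $a,b,c,d$ for the entries of a matrix $M$, and

$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},$$

$$\Delta(4,8)=\{(M,N)\in\Gamma[4]\times\Gamma[4];\ M\equiv N \bmod 8\}.$$

From the Jacobi series $\vartheta_{\alpha\beta}(z)=\sum_{n\in\mathbb Z}e^{\pi i((n+\alpha/2)^2z+\beta n)}$ we form the five functions

$$\theta_1=\vartheta_{01}(z),\quad \theta_2=\vartheta_{00}(z),\quad \theta_3=\vartheta_{10}(z),\quad x=\vartheta_{00}(2z),\quad y=\vartheta_{10}(2z).$$

We use three classical facts.

**(A)** *The matrices $S,T$ generate $\mathrm{SL}(2,\mathbb Z)$. The subgroup $\Gamma[4]$ has index 48 and is generated by the conjugates of $T^4$.*

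For the last assertion, let $H\subset\Gamma[4]$ be the group generated by these conjugates. Then $\mathrm{SL}(2,\mathbb Z)/\pm H$ is a quotient of the octahedral group $\langle s,t;\ s^2=(st)^3=t^4=1\rangle$ of order 24. So $H$ has index at most 48.

**(B)** *A non-zero modular form of weight $k$ for $\mathrm{SL}(2,\mathbb Z)$ has order at most $k/12$ as a power series in $e^{2\pi iz}$* ([Se], Chap. VII, §3).

**(C)** *The five functions transform as follows.*

$$\begin{array}{c|ccccc}
f&\theta_1&\theta_2&\theta_3&x&y\\ \hline
f(z+1)&\theta_2&\theta_1&e^{\pi i/4}\theta_3&x&iy\\
f(-1/z)\big/\sqrt{z/i}&\theta_3&\theta_2&\theta_1&(x+y)/\sqrt2&(x-y)/\sqrt2
\end{array}$$

*Moreover $\theta_k^2=p_k(x,y)$, where*

$$p_1=x^2-y^2,\qquad p_2=x^2+y^2,\qquad p_3=2xy .$$

The formulas for $f(z+1)$ can be read off from the series. Those for $f(-1/z)$ are Jacobi's inversion formulas ([Mu], Chap. I), combined with $\vartheta_{00}(z/2)=x+y$ and $\vartheta_{01}(z/2)=x-y$. The quadratic relations follow by squaring the series and replacing the summation indices $m,n$ by $m+n,\ m-n$.

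We recall the definition of the rings of modular forms. Let $r\in\mathbb Z$. A holomorphic function $f$ on $\mathbb H$ is *regular at the cusps* in weight $r/2$ if $|cz+d|^{-r/2}|f(Mz)|$ is bounded on $\operatorname{Im}z\ge1$ for each $M\in\mathrm{SL}(2,\mathbb Z)$. By (A) and (C), our five functions have this property for $r=1$. The automorphy factor of the theta multiplier system is

$$J(M,z)=v_\vartheta(M)\sqrt{cz+d}=\theta_2(Mz)/\theta_2(z)\qquad(M\in\Gamma[4]).$$

The space $A_r(\Gamma[8])$ consists of the holomorphic $f$ that are regular at the cusps in weight $r/2$ and satisfy $f(Mz)=J(M,z)^rf(z)$ for $M\in\Gamma[8]$. The space $A_r(\Delta(4,8))$ consists of the holomorphic $F$ on $\mathbb H\times\mathbb H$ that are regular at the cusps in each variable and satisfy

$$F(Mz,Nw)=J(M,z)^rJ(N,w)^rF(z,w)\quad\text{for }(M,N)\in\Delta(4,8).$$

The direct sums over $r$ are the graded rings $A(\Gamma[8])$ and $A(\Delta(4,8))$. Requiring regularity in both variables jointly gives the same ring, since the generators found below have this property.

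## 2. A proof of the parametrization

We begin with the group $G=\Gamma[4]/\Gamma[8]$. The map $E+4X\mapsto X \bmod 2$ embeds it into the additive group of matrices of trace zero over $\mathbb F_2$. For $M\in \mathrm{SL}(2,\mathbb Z)$ we have

$$MT^4M^{-1}=E+4\begin{pmatrix}-ac&a^2\\-c^2&ac\end{pmatrix}.$$

The class of this matrix in $G$ depends only on the first column of $M$ modulo 2, which is one of

$$m_1=\binom01,\qquad m_2=\binom11,\qquad m_3=\binom10 .$$

Call the three classes $\gamma_1,\gamma_2,\gamma_3$. Their images $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ are independent, so they form a basis of $G\cong(\mathbb Z/2\mathbb Z)^3$. Let $\chi_k$ be the character of $G$ that is $-1$ on $\gamma_k$ and $1$ on the other two.

**2.1 Lemma.** *For each $M\in\Gamma[4]$ there is a holomorphic square root $j(M,z)$ of $cz+d$ such that*

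$$x(Mz)=j(M,z)x(z),\qquad y(Mz)=j(M,z)y(z),\qquad \theta_k(Mz)=\chi_k(M)j(M,z)\theta_k(z).$$

*Proof.* For each $M\in\mathrm{SL}(2,\mathbb Z)$ put $f|M=f(Mz)/\sqrt{cz+d}$, with the principal root. Then $(f|M)|N=\pm f|MN$, with a sign independent of $f$. We have

$$x|M,\ y|M\in\mathbb Cx+\mathbb Cy,\qquad \theta_k|M\in\mathbb C\theta_l\quad\text{if } m_k\equiv Mm_l \bmod 2. \tag{1}$$

Indeed, this holds for $S$ and $T$ by (C), and it passes to products and inverses.

The assertion of the lemma also passes to products and inverses. By (A) it is therefore enough to prove it for a matrix $P=MT^4M^{-1}$. Its class is $\gamma_k$, where $m_k\equiv Mm_3$. Since $PM=MT^4$, there is a sign $\varepsilon$ with

$$(f|P)|M=\varepsilon\,(f|M)|T^4\quad\text{for all } f.$$

Now $T^4$ changes the sign of $\theta_3$ and fixes $\theta_1,\theta_2,x,y$. So (1) gives $\theta_k|P=-\varepsilon\theta_k$, and $f|P=\varepsilon f$ for the other four functions. This is the assertion for $P$. $\square$

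In particular, $j$ is a cocycle on $\Gamma[4]$ with $j(T^4,z)=1$, and $J=\chi_2\,j$.

For a subset $I\subset\{1,2,3\}$ let $\chi_I,\theta_I,p_I,Z_I$ be the products of the $\chi_k,\theta_k,p_k,Z_k$ over $k\in I$. The $\chi_I$ are the eight characters of $G$. Let $V_r(I)$ be the space of holomorphic functions on $\mathbb H$ that are regular at the cusps in weight $r/2$ and satisfy

$$f(Mz)=\chi_I(M)\,j(M,z)^rf(z)\quad\text{for }M\in\Gamma[4].$$

We write $\mathbb C[x,y]_n$ for the space of homogeneous polynomials of degree $n$, which is zero for $n<0$.

**2.2 Proposition.** *The functions $x,y$ satisfy no non-trivial homogeneous relation, and*

$$V_r(I)=\theta_I\cdot\mathbb C[x,y]_{r-|I|}.$$

*Proof.* With $q=e^{2\pi iz/4}$ we have $x=1+\cdots$ and $y=2q+\cdots$. Hence

$$x^{r-n}y^n=2^nq^n+\text{higher terms}\qquad(0\le n\le r), \tag{2}$$

which proves the first claim. The inclusion $\supset$ follows from Lemma 2.1.

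Let $f\in V_r(\emptyset)$. It is a power series in $q$. After subtracting a combination of the monomials (2) we may assume $f=O(q^{r+1})$. The product

$$\prod_{M\in\Gamma[4]\backslash\mathrm{SL}(2,\mathbb Z)}(cz+d)^{-r}f(Mz)^2$$

is a modular form of weight $48r$ for $\mathrm{SL}(2,\mathbb Z)$. All its factors are bounded at infinity, and the eight factors with $M=\pm T^n$, $0\le n\le3$, are $O(q^{2r+2})$. So its order in $q^4=e^{2\pi iz}$ is at least $4r+4>48r/12$. By (B) the product vanishes, and hence $f=0$. This settles the case $I=\emptyset$.

Now let $f\in V_r(I)$ with $I$ arbitrary. The forms $f\theta_I$ and $f^2$ have trivial character. By the first case they are homogeneous polynomials $u(x,y)$ and $v(x,y)$, and

$$u^2=v\,p_I .$$

The polynomial $p_I$ divides $2xy(x^4-y^4)$, so it has no multiple factor. Therefore it divides $u$, and $f=u/\theta_I=\theta_I\cdot(u/p_I)$. $\square$

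From now on $x,y,\theta_k$ are taken at $z$, and $x',y',\theta_k'$ denote the same functions of $w$.

**2.3 Theorem** (Freitag, Salvati Manni). *The substitution*

$$Z_k\mapsto\theta_k\theta_k'\quad(k=1,2,3),$$

$$W_1\mapsto yx'+xy',\qquad W_2\mapsto i(yx'-xy'),\qquad W_3\mapsto xx'-yy',\qquad C\mapsto xx'+yy'$$

*defines an isomorphism of graded algebras*

$$B\otimes_{\mathbb Q}\mathbb C\ \xrightarrow{\ \sim\ }\ A(\Delta(4,8)).$$

*Consequently $\mathcal B\cong\overline{\mathbb H\times\mathbb H/\Delta(4,8)}$.*

*Proof.* Put $R_n=\mathbb C[x,y]_n\otimes\mathbb C[x',y']_n$, regarded as a space of functions on $\mathbb H\times\mathbb H$. Then $R=\bigoplus R_n$ is the coordinate ring of the Segre quadric $\mathbb P^1\times\mathbb P^1$. It is generated by $xx',xy',yx',yy'$, with the single defining relation $(xx')(yy')=(xy')(yx')$.

*The modular side.* Let $\Gamma[4]\times\Gamma[4]$ act on functions by

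$$F\longmapsto j(M,z)^{-r}j(N,w)^{-r}F(Mz,Nw).$$

The group $\Delta(4,8)$ is the kernel of the homomorphism $(M,N)\mapsto MN$ onto $G$, and on this kernel $j(M,z)j(N,w)=J(M,z)J(N,w)$. So we obtain an action of $G$ on $A_r(\Delta(4,8))$, which splits this space into eight eigenspaces. The eigenspace of $\chi_I$ consists of the holomorphic $F$ that belong to $V_r(I)$ in each variable separately.

This eigenspace is $V_r(I)\otimes V_r(I)$. Indeed, $V_r(I)$ has finite dimension, so it has a basis $f_\nu$ with $f_\nu(z_\mu)=\delta_{\mu\nu}$ for suitable points $z_\mu$, and then $F(z,w)=\sum_\nu f_\nu(z)F(z_\nu,w)$. Proposition 2.2 now gives

$$A(\Delta(4,8))=\bigoplus_I\ \theta_I\theta_I'\cdot R. \tag{3}$$

Thus the eight non-zero functions $\theta_I\theta_I'$ form a basis over $R$.

*The algebraic side.* Put $Q=\mathbb C[W_1,W_2,W_3,C]/(W_1^2+W_2^2+W_3^2-C^2)$. By definition, $B\otimes_{\mathbb Q}\mathbb C$ arises from $Q$ by formally adjoining three square roots. So it is the free $Q$-module

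$$B\otimes_{\mathbb Q}\mathbb C=\bigoplus_I\ Z_I\cdot Q. \tag{4}$$

*Comparison.* The substitution sends $W_1,W_2,W_3,C$ to a basis of $R_1$, and

$$\begin{aligned}
C^2-W_3^2&\mapsto 4(xx')(yy'),\\
W_1^2+W_2^2&\mapsto 4(xy')(yx')=(\theta_3\theta_3')^2,\\
W_1^2+W_3^2&\mapsto (x^2+y^2)(x'^2+y'^2)=(\theta_2\theta_2')^2,\\
W_2^2+W_3^2&\mapsto (x^2-y^2)(x'^2-y'^2)=(\theta_1\theta_1')^2.
\end{aligned}$$

By the first two lines, the relation of $Q$ becomes the relation of $R$, so $Q$ is mapped isomorphically onto $R$. By the last three lines, the substitution is well defined on $B\otimes_{\mathbb Q}\mathbb C$. It carries the basis (4) to the basis (3), so it is an isomorphism.

The last assertion follows, as in [FS], because the compactified quotient is the projective variety of its ring of modular forms. We recall the reason. The compactification is $(Y\times Y)/G$, where $Y=\overline{\mathbb H/\Gamma[8]}$ and $G$ acts diagonally. Let $L$ be the line bundle of differentials on $Y$ with at most simple poles at the cusps. It is ample, since it has the independent sections $x^4dz$ and $y^4dz$. Multiplication by $(dz\,dw)^n$ identifies $A_{4n}(\Delta(4,8))$ with the $G$-invariant sections of $(L\boxtimes L)^n$. Hence $\operatorname{proj}A(\Delta(4,8))=(Y\times Y)/G$. $\square$

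*Remark.* Two inputs of the original proof now appear as consequences. The ring $B\otimes_{\mathbb Q}\mathbb C$ is a domain because $A(\Delta(4,8))$ is one. Decomposing $A(\Gamma[8])$ under $G$ and applying Proposition 2.2 gives $A(\Gamma[8])=\bigoplus_I\theta_I\,\mathbb C[x,y]$. So this ring is generated by the five theta functions with defining relations $\theta_k^2=p_k$, which is Theorem 2.1 of [FS].

*Remark.* The isomorphism maps $B\otimes_{\mathbb Q}\mathbb Q(i)$ onto the forms with Fourier coefficients in $\mathbb Q(i)$. The images of a homogeneous $\mathbb Q$-basis of $B$ clearly have such coefficients. Conversely, express a form with such coefficients in terms of these images, and apply a $\mathbb Q(i)$-linear projection $\mathbb C\to\mathbb Q(i)$ to the Fourier coefficients of both sides.

## 3. A degree estimate for curves

The inclusion $R\cong Q\subset B\otimes_{\mathbb Q}\mathbb C$ defines a finite map $\mathcal B\to\mathbb P^1\times\mathbb P^1$, under which $\mathcal O(1,1)$ pulls back to the hyperplane bundle. In the homogeneous coordinates $(x:y)$, $(x':y')$ this covering has the equations

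$$Z_k^2=p_k(x,y)\,p_k(x',y')\qquad(k=1,2,3). \tag{5}$$

Let $\Sigma\subset\mathcal B$ be the set where, for some $k$, both factors on the right vanish. Its image in $\mathbb P^1\times\mathbb P^1$ has $3\cdot2\cdot2=12$ points. Over each of them one $Z_k$ is zero and the other two take two values each. So $\Sigma$ has 48 points. They are the nodes of $\mathcal B$, but we need only their number.

**3.1 Theorem.** *Let $D\subset\mathcal B$ be an irreducible curve of degree $d$. Let $g$ be the genus of its normalization $\bar D$, and let $n$ be the number of points of $\bar D$ over $\Sigma$. Then*

$$d\le 4g-4+n .$$

*In particular, $d\le 44+4g$ if $\bar D\to D$ is bijective.*

*Proof.* Let $t,t':\bar D\to\mathbb P^1$ be the two projections and $\delta,\delta'$ their degrees, a constant map having degree 0. Then $d=\delta+\delta'$. By the symmetry of (5) we may assume $\delta\ge\delta'$, so $t$ is not constant.

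Let $\xi_1,\dots,\xi_s$ be the points that $t$ maps to the six simple zeros of $p_1p_2p_3$. Their ramification indices $e_\nu$ add up to $6\delta$. Suppose that $t(\xi_\nu)$ is a zero of $p_k$ and that $\xi_\nu$ does not lie over $\Sigma$. Then $p_k(x',y')$ does not vanish at $\xi_\nu$, and (5) shows that $e_\nu=2\operatorname{ord}_{\xi_\nu}Z_k$ is even. Hence $e_\nu\ge2$ with at most $n$ exceptions, and $6\delta\ge2s-n$. The Hurwitz formula for $t$ gives

$$2g-2\ \ge\ -2\delta+(6\delta-s)\ \ge\ \delta-n/2 .$$

Therefore $d\le2\delta\le4g-4+n$. If $\bar D\to D$ is bijective, then $n\le48$. $\square$
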